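\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum Circuit Design with Optimal Area, Depth and Wiring for Objective Function Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gate-model quantum computer with lattice connectivity spends most of an optimization circuit bringing interacting qubits together. The height, depth and wire length of the circuit have to be reduced together, without changing the value of the objective function. Here, we determine the optimal worst-case tradeoff between these resources up to constant factors. For any objective function with $n$ variables and $m\ge n$ terms of order at most $q$, a deterministic polynomial-time algorithm lays out the phase operator exactly on a $k$-dimensional lattice, $k\ge2$, with area and wire length $O(A)$, where $A=m(n^q/m)^{1/(k(q-1))}$. On $H\ge(1+\varepsilon)n$ qubits the depth is $O(A/H+A^{1/(k+1)})$. For quadratic problems of degree $\Delta$ on the square lattice we obtain depth $O(\sqrt{n\Delta})$ without ancillas, improving on $O(\min\{\Delta\sqrt n,n\})$. We prove matching lower bounds for circuits in which each angle enters one gate, and for circuits of Clifford gates and Pauli rotations. For the first class, the area and wire bounds hold even with unlimited ancillas, measurements and feed-forward.
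\end{abstract}

\section{Introduction}

Gate-model quantum computers can be applied to combinatorial optimization by alternating single-qubit rotations with a diagonal unitary that encodes the objective function \cite{qaoa}. This unitary, the phase operator, couples arbitrary sets of variables. The hardware usually couples only neighboring sites of a lattice. The layout of the phase operator therefore determines the cost of the computation.

Gyongyosi and Imre \cite{gi} formulated circuit design as a problem with several simultaneous objectives. A reduced circuit should have small area (height times depth), short wires, few input systems and few measurements. It should also reproduce a reference circuit and maximize its objective function. Their Quantum Triple Annealing Minimization (QTAM) algorithm searches for the Pareto front by simulated annealing. Its analysis bounds the cost of a given number of iterations, but not the size of the resulting circuit or its distance from the optimum.

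Two general methods do have guarantees. Suppose that there are $n$ variables, that each term involves at most $q$ of them, and that each variable occurs in at most $\Delta$ terms. On a $k$-dimensional lattice of $n$ qubits, routing one set of disjoint terms at a time gives depth $O(\Delta n^{1/k})$, and a swap network gives depth $O(n^{q-1})$. These bounds are of the right order for bounded degree and for dense problems, respectively. We show that both are suboptimal at every density in between, and we find the optimum.

The contributions of this paper are the following:
\begin{itemize}
\item \textit{We give the Recursive Balanced Layout (RBL) algorithm, which reproduces the reference circuit exactly and has proven bounds on height, depth, area and wire length (Theorem~\ref{t1}).}
\item \textit{For quadratic objective functions we give an ancilla-free layout of depth $O(n^{1/k}\Delta^{1-1/k})$ (Theorem~\ref{t2}).}
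\item \textit{For the classes of designs specified in Section~\ref{constraints}, we prove that the area and wire length of RBL are optimal for almost all instances (Theorem~\ref{t3}), and we determine the worst-case Pareto front of height and depth (Theorem~\ref{t4}).}
\end{itemize}

Section~\ref{related} reviews earlier work. Section~\ref{model} gives the model and the RBL algorithm. Section~\ref{wiring} contains the ancilla-free method and the lower bounds. Section~\ref{perf} compares the results with known bounds, and Section~\ref{concl} concludes. The Appendix lists the notation.

\section{Related Works}\label{related}

The Quantum Approximate Optimization Algorithm (QAOA) was introduced in \cite{qaoa}. The reference circuits of \cite{gi} are its version with a separate angle for each gate.

In \cite{acg}, permutations of grids are routed by layers of swaps. This converts any circuit to a lattice circuit with depth overhead $O(n^{1/k})$; see also \cite{beals}. In \cite{yz}, the routing number is shown to be the optimal overhead of swap insertion for general circuits. Our gain comes from the freedom to reorder commuting gates.

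In \cite{bms}, edge coloring and routing are combined to run sparse instantaneous quantum polynomial-time (IQP) circuits on a square lattice in depth $O(\sqrt n\log n)$. The same bound is used in the recent work \cite{ponce}.

Swap networks of depth $O(n)$ for all pairs, and of depth $O(n^{q-1})$ for all $q$-sets, are constructed in \cite{kiv,ogorman}. Their constants on specific hardware are studied in \cite{weid} and reduced by parity networks in \cite{dreier}. In \cite{de}, a greedy search adapts the swap layers on a square lattice to the instance, with savings demonstrated on sparse benchmarks. The parity encoding of \cite{lechner} has constant depth on $O(n^2)$ qubits, but it changes the variational state.

Several of our tools have earlier sources. Diagonal gates are parallelized by copying in \cite{mn}. Our recursion resembles cache-oblivious algorithms \cite{frigo}. The rounding in Lemma~\ref{split} is the linear-algebraic argument familiar from \cite{bf}, and repeated halving by the local lemma appears in \cite{alon}. The lower bound combines cut arguments \cite{thompson}, the division of a computation into phases \cite{hk}, and randomly shifted dyadic cubes \cite{arora}. Its closest classical relative is the counting bound for sparse matrix--vector multiplication in external memory \cite{bender}. Lemma~\ref{cliff} extends the correspondence between phase circuits and parity networks \cite{amy}.

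\section{System Model}\label{model}

\subsection{Computational Model}

Fix integers $q,k\ge2$ and a real $0<\varepsilon\le1$. All implied constants depend only on these parameters. Let $E$ be a family of nonempty subsets of $[n]=\{1,\dots,n\}$, each of size at most $q$. We call its members \emph{terms}. The objective function and its phase operator are
\begin{equation}
C=\sum_{e\in E}w_eZ_e,\qquad U(\theta)=\prod_{e\in E}\exp(-\mathrm i\theta_eZ_e),\qquad Z_e=\prod_{v\in e}Z_v .
\end{equation}
Up to an additive constant, any sum of constraints on $q$ bits has this form, with fewer than $2^q$ terms per constraint.

The hardware has one qubit at each site of a finite subset of $\mathbb Z^k$. An operation acts on one site or on two adjacent sites. A layer consists of operations on disjoint sites, so the layers form a multilayer grid as in \cite{gi}. There are $n$ input sites and $n$ output sites. Non-input sites start in $|0\rangle$, and non-output sites are discarded at the end.

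A \emph{design} for $E$ is a circuit with parameters $\theta\in\mathbb R^E$ that implements the channel of $U(\theta)$ for every $\theta$. It is \emph{unitary} if all its operations are unitary. An \emph{adaptive} design may also use measurements with finitely many outcomes, and may choose each operation according to all earlier outcomes. Classical communication is free.

\subsection{Objective Functions}

The height $H$ is the number of sites, the depth $D$ is the number of layers, and the area is $HD$. The wire length $W$ is the number of two-site operations. Thus wires have unit width, and carrying a qubit over L1 distance $\ell$ by swaps costs $\ell$. Clearly $W\le HD$. The quantities $HD$, $W$ and $H$ correspond to the objectives $F_1$, $F_2$ and $F_4$ of \cite{gi}.

For $n\le m\le n^q$ define
\begin{equation}\label{defA}
s=\left(n^q/m\right)^{1/(q-1)},\qquad A=A(n,m)=m\,s^{1/k}.
\end{equation}
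Then $1\le s\le n$ and $n^{1+1/k}\le A\le m^{1+1/k}$. The number $s$ is the size at which a typical set of variables contains about as many terms as variables. Such a set fits in a region of diameter about $s^{1/k}$, which will turn out to be the optimal cost per term. For $q=k=2$ we have $A=n\sqrt m$.

\subsection{Constraints on the Design}\label{constraints}

A design is \emph{termwise} if, for each record of measurement outcomes, the positions and order of the operations are independent of $\theta$, their Kraus operators are continuous in $\theta$, and each $\theta_e$ enters at most one operation. The operations are otherwise arbitrary. Swap insertion, swap networks, parity networks and routing by teleportation all give termwise designs, as do our constructions. The next lemma covers a second class, in which an angle may enter many gates.

\begin{lemma}\label{cliff}
Suppose that a unitary design returns its ancillas to $|0\rangle$ and consists of fixed Clifford gates and Pauli rotations, with differentiable angles $\varphi_g(\theta)$ satisfying $\varphi_g(0)=0$. Then it can be made termwise by changing only the angles.
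\end{lemma}
\begin{proof}
Move the Clifford gates to the end, and let $\iota$ be the isometry that appends the ancillas. Cancelling the circuit at $\theta=0$ gives
\[
\prod_g\exp(-\mathrm i\varphi_g(\theta)Q_g)\,\iota=\exp(\mathrm i\alpha(\theta))\,\iota\,U(\theta)
\]
for some Pauli strings $Q_g$ and a phase with $\alpha(0)=0$. Differentiate in $\theta_e$ at $0$ and multiply by $\iota^\dagger$. This expresses $Z_e$ as a linear combination of the identity and the operators $\iota^\dagger Q_g\iota$. Each of these is zero or a signed Pauli string, so $\iota^\dagger Q_{g(e)}\iota=\pm Z_e$ for some $g(e)$. Since $Q_{g(e)}$ is unitary, $Q_{g(e)}\iota=\pm\iota Z_e$. The gates $g(e)$ are distinct. Give $g(e)$ the angle $\pm\theta_e$, and give all other rotations the angle $0$.
\end{proof}

\subsection{Objective Function Maximization}

The reference circuit starts in $|+\rangle^{\otimes n}$, applies $u$ phase operators alternating with layers of $X$ rotations, and measures the $n$ qubits. Our designs implement $U(\theta)$ exactly, return every variable to its site, and restore the ancillas. The whole reference circuit therefore runs in depth $u(D+1)+2$ on the same sites.

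For every choice of angles, the two output distributions coincide. The relative entropy that QTAM treats as a constraint is thus zero, and the maximum of $\langle C\rangle$ over the angles (objective $F_3$) equals that of the reference circuit. No measurements are added (objective $F_5$). The layout does not depend on the angles, so it is computed only once. We do not address the search for good angles.

\subsection{The RBL Algorithm}

Let $B_t$ be the box with sides $2^{\lfloor(t+l)/k\rfloor}$, $l=0,\dots,k-1$. It has $2^t$ sites, and $B_{t+1}$ is the union of two congruent copies of $B_t$. We use the following result of \cite{acg}: any permutation of the sites of a $k$-dimensional box with sides at most $\ell$ is realized by $O(\ell)$ layers of SWAP gates. The layers are found in polynomial time by bipartite matching.

The \emph{snake} of a box is the Hamiltonian path that traverses its $(k-1)$-dimensional slices in order, each by its own snake, in alternating directions.

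\begin{lemma}\label{copy}
Suppose that some sites of $B_t$ hold labeled bits, one site per label, and that the others hold $0$. Any prescribed arrangement of copies of these bits and zeros, with every label present at least once, can be produced by CNOT and SWAP gates in depth $O(2^{t/k})$.
\end{lemma}
\begin{proof}
Assign disjoint intervals of the snake to the labels, with lengths equal to the required numbers of copies. Permute each bit into its interval. An interval is a run of whole slices together with at most two intervals inside slices. By induction on the dimension, it induces a connected subgraph of diameter $O(2^{t/k})$. Copy each bit down a breadth-first tree of its subgraph, using at most $2k$ CNOT layers per tree level. The trees are disjoint, so they work in parallel. A second permutation completes the arrangement.
\end{proof}

Write each term as a $q$-tuple that lists its variables and then, if necessary, repeats the last one. A \emph{task} $(V_1,\dots,V_q;F)$ consists of sets $V_a\subseteq[n]$ and a family $F\subseteq E$ whose tuples lie in $V_1\times\dots\times V_q$. The task is \emph{loaded} in a box if the box holds one copy of bit $v$ for each label $(a,v)$ with $v\in V_a$, and zeros elsewhere.

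\begin{lemma}\label{split}
For any task, one can find in polynomial time sets with $V_a=V_a^0\cup V_a^1$ and a partition of $F$ into families $F_\sigma$, $\sigma\in\{0,1\}^q$, such that each child $(V_1^{\sigma_1},\dots,V_q^{\sigma_q};F_\sigma)$ is a task and
\[
|V_a^0|,\,|V_a^1|\le |V_a|/2+2^q,\qquad |F_\sigma|\le\lceil |F|/2^q\rceil .
\]
\end{lemma}
\begin{proof}
Treat $a=1,\dots,q$ in turn. Before step $a$, the family $F$ has been divided into $2^{a-1}$ families $G$. Let $d_G(v)$ count the terms of $G$ whose $a$-th entry is $v$. Consider the polytope of $y\in[0,1]^{V_a}$ with
\[
\sum_v y_v=|V_a|/2,\qquad \sum_v d_G(v)\,y_v=|G|/2\quad\text{for every }G.
\]
It contains the constant vector $1/2$. Find a vertex $y$ by linear programming. It has at most $2^{a-1}+1\le2^q$ fractional coordinates. Hence $V_a^0=\{v:y_v<1\}$ and $V_a^1=\{v:y_v>0\}$ have the required sizes.

A term whose $a$-th entry has $y_v\in\{0,1\}$ must go to side $y_v$. This forces at most $|G|/2$ terms of $G$ to each side. The other terms may go to either side, so $G$ splits into two families of size at most $\lceil|G|/2\rceil$. After $q$ steps the sizes are at most $\lceil|F|/2^q\rceil$.
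\end{proof}

\begin{theorem}\label{t1}
Let $|E|\le m$ with $n\le m\le n^q$, and let $H\ge(1+\varepsilon)n$. In deterministic polynomial time, the RBL algorithm constructs a unitary termwise design for $E$ on at most $H$ sites, with depth
\[
D=O\!\left(A/H+A^{1/(k+1)}\right)
\]
and with area and wire length $O(A)$. It uses only CNOT, SWAP and one $Z$ rotation per term.
\end{theorem}
\begin{proof}
For bounded $n$ a line of $n$ sites suffices, so let $n$ be large. Let $J\ge0$ be least with $2^{(q-1)J}\ge m/n$. Then $s/2<n/2^J\le s$. Let $2^\lambda$ be the least power of two that is at least $2q(s+2^{q+1})$. Algorithm~\ref{rbl} has a parameter $0\le h\le J$, and it uses
\[
H_h=2^{\lambda+J+(q-1)h}=\Theta\!\left(2^{(q-1)h}n\right)
\]
sites.

\begin{algorithm}[htbp]
\caption{\textit{Recursive Balanced Layout (RBL)}}\label{rbl}
\textbf{Step 1}. Start with the task $([n],\dots,[n];E)$ at level $0$, and apply Lemma~\ref{split} recursively down to level $J$. A task of level $j$ will run in a copy of $B_{\lambda+J-j}$.

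\textbf{Step 2}. Divide the box with $H_h$ sites into $2^{qh}$ copies of $B_{\lambda+J-h}$. Load all tasks of level $h$ from the $n$ inputs by Lemma~\ref{copy}.

\textbf{Step 3}. Run these tasks in parallel. A loaded task of level $j$ is run as follows.

\textbf{(a)} If $j<J$, go through the $2^{q-1}$ pairs of complementary strings $\{\sigma,\bar\sigma\}$. For each pair, load the two children into the two halves of the box, run them in parallel, and reverse the loading.

\textbf{(b)} If $j=J$, use Lemma~\ref{copy} to place the bits of each term $e$ on its own $|e|$ consecutive sites of the snake, keeping one spare copy of every label. Compute each parity by a CNOT chain, apply $\exp(-\mathrm i\theta_eZ)$ to it, and reverse the chains and the copying.

\textbf{Step 4}. Reverse Step 2.
\end{algorithm}

\emph{Correctness.} By induction, a task of level $j$ has
\[
|V_a|\le n/2^j+2^{q+1},\qquad |F|\le\lceil m/2^{qj}\rceil .
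\]
Since $n/2^j\le2^{J-j}s$, it fits in its box. At level $J$ we have $|F|\le\lceil n/2^J\rceil\le s+1$. Step 3(b) therefore needs at most $q(s+2^{q+1})+q(s+1)\le2^\lambda$ sites.

Two complementary children together contain every label of their parent. Hence Lemma~\ref{copy} applies in Step 3(a), and no idle data has to be stored. It also applies in Step 2, since every variable occurs in some task of level $h$. Each term belongs to exactly one task of level $J$. Every basis state is thus restored with the phase prescribed by $U(\theta)$.

\emph{Depth.} Let $D_j$ be the largest depth of a task of level $j$. Then
\[
D_J=O(s^{1/k}),\qquad D_j\le2^{q-1}\left(D_{j+1}+O\big((2^{J-j}s)^{1/k}\big)\right).
\]
Since $q-1>1/k$, the resulting geometric sum is dominated by level $J$. Using $2^{(q-1)J}=\Theta(m/n)$, we get
\[
D_h=O\!\left(2^{(q-1)(J-h)}s^{1/k}\right)=O(A/H_h).
\]
Steps 2 and 4 add $O(H_h^{1/k})$ layers.

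\emph{The case $H\ge H_0$.} The values $H_h$ increase by a constant factor from $H_0=\Theta(n)$ to $H_J=\Theta(m)$, and $n\le A^{k/(k+1)}\le m$. So there is an $h$ with $H_h\le H$ and $H_h=\Theta(\min\{H,A^{k/(k+1)}\})$. For this $h$ we have $H_h^{1/k}=O(A/H_h)$. The depth is $O(A/H_h)$, which is the claimed bound, and the area is $O(A)$.

\emph{The case $H<H_0$.} There is a constant $c_0$ such that $H_0\le c_0n$ for all $n$ and $m$. Choose a constant $g$ such that $n'=q\lceil n/g\rceil$ satisfies $c_0n'\le\varepsilon n/2^k$. Divide the variables into $g$ nearly equal groups. Each term lies in a union of $q$ groups, so $E$ splits into at most $g^q$ families, each supported on $n'$ variables.

Use the largest cube with at most $(1+\varepsilon)n$ sites. It has at least $\varepsilon n/2$ ancillas, and it contains every box $B_t$ with at most $c_0n'$ sites. For each family in turn, permute its variables and enough ancillas into such a box, run Algorithm~\ref{rbl} with $h=0$ and parameters $n'$ and $m'=\min\{m,(n')^q\}$, and permute back. Neither $m$ nor $s$ has increased, so $A(n',m')\le A$. The total depth is $O(A/n+n^{1/k})=O(A/H)$, and the area is $O(A)$.

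In both cases the wire length is at most the area.
\end{proof}

\subsubsection{Computational Complexity of RBL}

The recursion has $O(2^{qJ})=O(m)$ tasks. Each requires at most $q$ linear programs, with at most $n$ variables and $O(1)$ equations, and $O(1)$ applications of Lemma~\ref{copy}. Every box has $O(m)$ sites. This gives the polynomial running time stated in Theorem~\ref{t1}.

\section{Wiring Optimization and Circuit Minimization}\label{wiring}

\subsection{Method without Ancillas}

For quadratic objective functions, such as the MaxCut function used in \cite{gi}, the height can be reduced to exactly $n$.

\begin{theorem}\label{t2}
Let $E$ be a graph of maximum degree $\Delta\ge1$ whose $n$ vertices fill a box with sides $\Theta(n^{1/k})$. There is a termwise design on these $n$ sites, using only SWAP gates and $ZZ$ rotations, of depth $O(n^{1/k}\Delta^{1-1/k})$. It can be found in expected polynomial time.
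\end{theorem}
\begin{proof}
\emph{Halving.} Consider a graph with degrees at most $d$, where $d\ge2$, whose vertices are grouped in pairs. In each pair, independently, color a random member $0$ and the other member $1$. For any vertex, the difference between its numbers of neighbors of the two colors is a sum of at most $d$ independent signs. By Hoeffding's inequality, its absolute value exceeds $6\sqrt{d\ln d}$ with probability at most $p=2d^{-18}$.

Each such event shares a pair with at most $r=2d^2$ others. When $\mathrm e\,p(r+1)\le1$, as here, the algorithmic local lemma \cite{mt} finds an outcome avoiding all the events in expected polynomial time. Every vertex then has at most
\[
f(d)=d/2+3\sqrt{d\ln d}
\]
neighbors of each color.

\emph{Reduction.} The box contains some $B_t$ with $N=2^t=\Theta(n)$ sites. Divide the vertices into $O(1)$ groups of size at most $N/2$. Assign each edge to a pair of groups containing its ends, and treat the pairs in turn by permuting them into $B_t$ and back. Other qubits in $B_t$ count as isolated vertices. It thus suffices to treat a graph that fills $B_t$.

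\emph{Recursion.} Fix a constant $d_*\ge3$ such that $f(d)\le2d/3$ for $d\ge d_*$. Put $\Delta_0=\Delta$ and $\Delta_{j+1}=f(\Delta_j)$. Let $J$ be the first index with $\Delta_J\le d_*$ or $N/2^J\le2$. The numbers $\Delta_j$, $j<J$, decrease geometrically and exceed $d_*$. So the product of the factors $2\Delta_{j+1}/\Delta_j=1+6\sqrt{\ln\Delta_j/\Delta_j}$ is bounded. If $J\ge1$, then $d_*<\Delta_{J-1}=O(\Delta/2^J)$. In all cases $2^J=O(\Delta)$.

A graph of level $j$ fills $B_{t-j}$ and has degrees at most $\Delta_j$. At level $J$ its degree is bounded, so it is a union of $O(1)$ matchings. Route each matching onto disjoint edges of the snake, apply its rotations, and route back. For $j<J$ there are two cases.

(a) The graph is bipartite with equal sides $X,Y$. Pair the vertices within each side, and halve to get $X_0,X_1,Y_0,Y_1$. Run the bipartite graphs on $(X_0,Y_0)$ and $(X_1,Y_1)$ in the two halves of the box. Then do the same for $(X_0,Y_1)$ and $(X_1,Y_0)$.

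(b) The graph is arbitrary. Halve its vertex set, and run the two induced graphs in the two halves of the box. Then treat the edges between the color classes by (a).

The depths $\beta_j$ and $\gamma_j$ of the two cases satisfy
\[
\beta_j\le2\beta_{j+1}+O\big((N/2^j)^{1/k}\big),\qquad
\gamma_j\le\gamma_{j+1}+\beta_j+O\big((N/2^j)^{1/k}\big),
\]
with $\beta_J,\gamma_J=O((N/2^J)^{1/k})$. Since $k\ge2$, we get $\beta_j=O(2^{J-j}(N/2^J)^{1/k})$. Summing over $j$ gives $\gamma_0=O(N^{1/k}2^{J(1-1/k)})=O(n^{1/k}\Delta^{1-1/k})$.
\end{proof}

\subsection{Quantum Circuit Minimization}

We now prove that the cost $A$ is necessary. We first show that a region of the multilayer grid with a small boundary can process terms on only a few variables. Applied at all length scales, this gives a short description of any instance that has short wiring. Most instances have no such description.

\subsubsection{Regions of the Multilayer Structure}

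Consider an adaptive termwise design, and measure its discarded qubits at the end. Each record of outcomes gives an operator $K(\theta)$ from the inputs to the outputs. The channel is unitary, so $K(\theta)=c(\theta)U(\theta)$ for a scalar $c(\theta)$. Fix a record that has nonzero probability at some $\theta^0$. By continuity, $c\ne0$ near $\theta^0$. In particular, every $\theta_e$ enters exactly one operation of this run. Let $W$ be the wire length of the run, and order its operations in time.

View $K(\theta)$ as a tensor network with $2n$ open legs. Write each two-site operator as $\sum_{a=0}^3M_a\otimes P_a$, where the $P_a$ are the Pauli matrices and the identity. It becomes two tensors, one at each site, joined by two qubit legs. Only the first tensor depends on the angles. Initial states and final measurement outcomes are one-site tensors.

For a set $R$ of tensors, let $b(R)$ be the number of qubit legs leaving $R$, including open legs. The \emph{terms of $R$} are those whose angles enter a tensor in $R$.

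\begin{lemma}\label{rank}
The terms of $R$ involve at most $q\,b(R)$ variables.
\end{lemma}
\begin{proof}
Let $F$ be this family of terms, and let $r$ be the rank of their indicator vectors over $\mathbb F_2$. Fix the angles outside $F$ at their values in $\theta^0$. Then $K(\theta)$ is the image, under a fixed linear map, of the contraction of $R$. This contraction lies in a space of dimension $2^{b(R)}$.

As the angles in $F$ vary near $\theta^0$, the operators $U(\theta)$ therefore lie in a linear space of dimension at most $2^{b(R)}$. That space also contains their mixed derivatives at $\theta^0$, and hence the operators
\[
\Big(\prod_{e\in S}Z_e\Big)U(\theta^0),\qquad S\subseteq F.
\]
The products give $2^r$ distinct Pauli strings, which are linearly independent. So $r\le b(R)$. Finally, choose a basis of $r$ terms from $F$. Every variable of $F$ occurs in one of them.
\end{proof}

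Put $v_j=2^{kj}$. In the rest of this section, let $i$ be largest with $v_i\le s$, and let $J$ be least with $v_J\ge n$. Then $0\le i\le J$, and \eqref{defA} gives
\begin{equation}\label{levels}
J-i\le2+\log_2(m/n).
\end{equation}
A \emph{scheme} is a nonempty ordered forest with its roots at level $J$ and all its leaves at level $i$, where children lie one level below their parent. A node of level $j$ is labeled by a set of at most $5qv_j$ variables, contained in the label of its parent if it has one. The node has weight $v_j$, and the weight of the scheme is the sum over its nodes. The scheme \emph{covers} $E$ if every term is contained in the label of a leaf.

\begin{lemma}\label{scheme}
If a run as above has wire length $W$, then $E$ is covered by a scheme of weight at most
\[
64\,W/2^i+n\left(2^{k+1}+4(J-i+1)\right).
\]
\end{lemma}
\begin{proof}
\emph{Cuts in space.} For $i\le j\le J$, take the dyadic partition of $\mathbb Z^k$ into cubes of side $2^j$. Shift all these partitions by one uniformly random vector in $\{0,\dots,2^J-1\}^k$. Let $X_j$ count the operations that join two different cubes of level $j$. Its expectation is $W/2^j$. We can therefore fix a shift with
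\begin{equation}\label{shift}
\sum_{j=i}^J(j-i+1)X_j\le4W/2^i .
\end{equation}

\emph{Cuts in time.} Proceed from level $J$ down to level $i$. Cut the time axis of each cube of level $j$ just after every $v_j$-th operation that crosses its boundary. If $j<J$, also cut it wherever its parent cube is cut. A \emph{piece} is the set of tensors in one cube and one of the resulting time intervals. The pieces of each level refine those of the level above.

Let $t_j$ be the total number of cuts at level $j$, with $t_{J+1}=0$. Then $t_j\le2^kt_{j+1}+2X_j/v_j$, so $v_jt_j\le2\sum_{l=j}^JX_l$.

A piece $R$ of level $j$ meets at most $v_j$ crossing operations, each of which contributes two legs. Each of its at most $v_j$ sites contributes at most two further legs. Hence $b(R)\le4v_j$. Let $L_j$ be the sum of $b(R)$ over the pieces of level $j$. Counting crossing operations, time cuts and open legs gives
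\[
L_j\le4X_j+2v_jt_j+2n\le8\sum_{l=j}^JX_l+2n .
\]
By \eqref{shift},
\begin{equation}\label{legs}
\sum_{j=i}^JL_j\le32\,W/2^i+2n(J-i+1).
\end{equation}

\emph{Grouping.} The pieces are nested, so we can order $E$ in such a way that the terms of every piece are consecutive. At level $j$, scan the pieces that have terms in this order. Close a group of pieces as soon as its values $b(R)$ sum to at least $v_j$. Each group has sum less than $5v_j$, so by Lemma~\ref{rank} its terms involve at most $5qv_j$ variables. There are at most $L_j/v_j$ boundaries between groups.

The nodes of level $j$ are the intervals obtained by cutting the ordered list $E$ at all group boundaries of levels $l\ge j$. Label each interval by the variables of its terms. Under inclusion of intervals, these nodes form a scheme covering $E$. It has at most $1+\sum_{l=j}^JL_l/v_l$ nodes of level $j$, so its weight is at most $2v_J+2\sum_lL_l$. Now apply \eqref{legs} and $v_J\le2^kn$.
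\end{proof}

\subsubsection{Minimal Wire Length and Area}

\begin{theorem}\label{t3}
There are a constant $c>0$ and an integer $C_0\ge1$ with the following property. Let $C_0n\le m\le\binom nq$, and let $E$ be a uniformly random family of $m$ sets of size $q$. With probability at least $1-2^{-m}$, every termwise design for $E$ satisfies
\[
HD\ge W\ge c\,A(n,m).
\]
The design may be adaptive and may use any number of ancillas. The bound holds for each run of nonzero probability.
\end{theorem}
\begin{proof}
Choose $\delta>0$ with $(5q2^k+2)\delta\le1$ and $(5q^2)^q\delta\le1/4$. We first count the schemes of weight at most $\delta m$.

Such a scheme has at most $\delta m$ nodes, so there are at most $4^{\delta m}$ choices of the ordered forest. Choose the labels from the roots down. A root has at most $2^n\le2^{v_J}$ possible labels. Any other node of level $j$ has at most $2^{5qv_{j+1}}=2^{5q2^kv_j}$. The number of schemes is therefore at most
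\[
2^{(5q2^k+2)\delta m}\le2^m .
\]

Fix one of them. It has at most $\delta m/v_i$ leaves. Since $mv_i^{q-1}\le ms^{q-1}=n^q$ and $\binom nq\ge(n/q)^q$, the number of $q$-sets contained in its leaf labels is at most
\[
\frac{\delta m}{v_i}(5qv_i)^q\le(5q)^q\delta\,n^q\le\frac14\binom nq .
\]
It thus covers $E$ with probability at most $4^{-m}$. With probability at least $1-2^{-m}$, no scheme of weight at most $\delta m$ covers $E$.

For such an $E$, Lemma~\ref{scheme} and \eqref{levels} give
\[
64\,W/2^i\ge\delta m-n\left(2^{k+1}+12+4\log_2(m/n)\right)\ge\delta m/2,
\]
provided that $m/n\ge C_0$ for a large enough constant $C_0$. Since $2^i>s^{1/k}/2$, we obtain $W\ge\delta A/256$.
\end{proof}

For unitary termwise circuits, the bound also tolerates constant error. Let $K(\theta)$ be the block of the circuit with the ancillas projected on $|0\rangle$. Suppose only that it is within $1/2$ of $U(\theta)$ in operator norm, up to a phase, for all $\theta\in\{0,\pi/2\}^E$. Every angle must still enter a gate. In Lemma~\ref{rank}, set the angles outside $F$ to zero. The $2^r$ Pauli strings are orthonormal in the normalized Hilbert--Schmidt inner product. Each has squared projection at least $3/4$ on a fixed space of dimension at most $2^{b(R)}$. Hence $\frac342^r\le2^{b(R)}$, and again $r\le b(R)$. The rest of the proof is unchanged.

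\subsubsection{The Pareto Front}

Let $D^*(n,m,H)$ be the least depth $D$ such that every family of at most $m$ terms has a unitary termwise design of depth at most $D$ on at most $H$ sites.

\begin{theorem}\label{t4}
For all sufficiently large $n$, all $n\le m\le n^q$ and all $H\ge(1+\varepsilon)n$,
\[
D^*(n,m,H)=\Theta\!\left(A/H+A^{1/(k+1)}\right).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{t1}. For the lower bound, put $n'=\lfloor n/(2C_0)\rfloor$ and $m'=\min\{\lfloor m/2\rfloor,\binom{n'}q\}$. Then $m'\ge C_0n'$ and $A(n',m')=\Theta(A)$. Choose a family $E'$ of $m'$ terms on $[n']$ that satisfies the conclusion of Theorem~\ref{t3}. Let $E$ consist of $E'$ and the pairs $\{1,v\}$, $2\le v\le n'$. Then $|E|\le m$.

Take a unitary termwise design for $E$ of depth $D$. For each $v\le n'$, the backward light cone of output $v$ contains input $1$. For $v=1$ this follows by taking $\theta=0$. For $v>1$, take $\theta_{\{1,v\}}=\pi/4$ and all other angles zero, so that $U^\dagger X_vU=\pm Z_1Y_v$. These outputs thus lie within distance $D$ of input $1$, and all gates in their backward light cones lie within distance $2D$ of it.

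Delete all other gates, set the angles outside $E'$ to zero, and treat the variables outside $[n']$ as ancillas. The channel on $[n']$ is the phase operator of $E'$, so the result is a termwise design for $E'$. Its wire length is at most $HD$ and at most $D(4D+1)^k$. By Theorem~\ref{t3}, both quantities are $\Omega(A)$.
\end{proof}

\section{Performance Evaluation}\label{perf}

The comparison in this section is analytic. QTAM has no bound on the circuits it produces, so we compare with the best general guarantee known to us. On $\Theta(n)$ qubits, and for degrees $\Delta=O(m/n)$, this is depth $O(\min\{\Delta n^{1/k},n^{q-1}\})$ \cite{bms,yz,ogorman}.

Put $a=1/(k(q-1))$. Theorem~\ref{t1} gives depth $O(n^{1/k}(m/n)^{1-a})$, with no assumption on the degrees. This improves the first bound by the factor $(m/n)^a$ and the second by the factor $(n^q/m)^{1-a}$. Both factors diverge whenever $n\ll m\ll n^q$. Table~\ref{tab} gives examples.

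\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Instance & $k$ & Previous depth & This paper\\ \hline
$q=2$, degree $\Delta$ & 2 & $\min\{\Delta\sqrt n,\,n\}$ & $\sqrt{n\Delta}$\\
$q=2$, degree $O(\log n)$ & 2 & $\sqrt n\log n$ & $\sqrt{n\log n}$\\
$q=2$, degree $n^{1/2}$ & 2 & $n$ & $n^{3/4}$\\
$q=2$, degree $n^{2/3}$ & 3 & $n$ & $n^{7/9}$\\
$q=3$, $m=n^{5/2}$ & 2 & $n^2$ & $n^{13/8}$\\ \hline
\end{tabular}
\caption{Order of the depth of one phase operator on $\Theta(n)$ qubits. The last column is optimal in the worst case for termwise designs. The rows with $q=2$ need no ancillas.}\label{tab}
\end{table}

The second row applies to the sparse IQP circuits of \cite{bms}. With high probability, their random interaction graphs have $\Theta(n\log n)$ edges and degree $O(\log n)$. Theorem~\ref{t2} runs the same circuits on the same lattice in depth $O(\sqrt{n\log n})$. By Theorem~\ref{t3}, no termwise design for these graphs on $O(n)$ qubits is asymptotically shallower.

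For quadratic problems on the square lattice, the Pareto front is
\[
D^*=\Theta\!\left(\frac{n\sqrt m}{H}+n^{1/3}m^{1/6}\right).
\]
Additional qubits reduce the depth proportionally until $H$ is of order $n^{2/3}m^{1/3}$. Beyond that point they do not help unitary designs. Measurements and feed-forward may reduce the depth further, but the area remains $\Omega(n\sqrt m)$.

\section{Conclusions}\label{concl}

For objective functions of bounded order, the design problem of \cite{gi} has a polynomial-time solution that reproduces the reference circuit exactly. Among termwise designs, its area and wire length are optimal up to constant factors for almost all instances with at least $C_0n$ terms. Its depth attains the worst-case Pareto front of unitary termwise designs.

The lower bounds concern a single phase operator. They do not cover circuits that only imitate the final output distribution, or circuits outside Lemma~\ref{cliff} in which an angle enters many gates. Structured instances can be cheaper than the worst case. We have not optimized the constants, and we make no claim about the size at which the constructions overtake existing compilers.

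\appendix
\section{Appendix}

\subsection{Abbreviations}
\begin{description}
\item[IQP] Instantaneous Quantum Polynomial-time
\item[QAOA] Quantum Approximate Optimization Algorithm
\item[QTAM] Quantum Triple Annealing Minimization
\item[RBL] Recursive Balanced Layout
\end{description}

\subsection{Notations}
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textit{Notation} & \textit{Description}\\ \hline
$n$, $m$ & Number of variables, bound on the number of terms\\
$q$, $\Delta$ & Largest size of a term, largest number of terms on one variable\\
$k$ & Dimension of the lattice\\
$E$, $U(\theta)$ & Family of terms, its phase operator\\
$H$, $D$, $W$ & Height, depth, wire length\\
$s$, $A$ & Critical block size and optimal area, see \eqref{defA}\\
$B_t$ & Box with $2^t$ sites\\
$b(R)$ & Number of qubit legs leaving a set $R$ of tensors\\
$v_j$ & Number of sites in a cube of side $2^j$\\ \hline
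\end{tabular}
\end{center}

\end{document}
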